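\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fb}{{\mathfrak b}}
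\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

\title[Isotrivial VMRT-structures]{Isotrivial VMRT-structures of non-uniruled type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the varieties of minimal rational tangents at general points of a projective manifold $X$ are all projectively equivalent to a non-uniruled manifold $Z$. Under a condition which holds, for example, when $Z$ has no nontrivial projective automorphism, we show that the point of $Z$ attached to a minimal rational curve is determined by the intersection of the curve with certain divisors. This decomposes $Z$ birationally into a product of symmetric powers. There are two consequences, for arbitrary dimension, codimension and embedding. If $X$ has Picard number 1, and the curves are lines or $Z$ is indecomposable, then $Z$ has no holomorphic forms of positive degree. If $Z$ is indecomposable and linearly normal with $H^0(Z,\Omega_Z(1))=0$, then $Z$-isotriviality implies local flatness exactly when $Z$ is tangentially nondegenerate.
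\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. Let $X$ be a uniruled projective manifold of dimension $n$. A {\em family of minimal rational curves} on $X$ is an irreducible component $\sK$ of the normalized space of rational curves whose members through a general point form a nonempty projective family. Their tangent directions sweep out the {\em VMRT-structure} $\sC\subset\BP T(X)$. Throughout, $V$ is a vector space of dimension $n$, and $Z\subset\BP V$ is a connected nondegenerate projective submanifold of dimension $p\geq 1$ with affine cone $\widehat Z$.

The structure $\sC$ is {\em $Z$-isotrivial} if its general fiber $\sC_x$ is projectively equivalent to $Z$. It is {\em locally homogeneous} if the local vector fields preserving it span the tangent space at some point, and {\em locally flat} if it is preserved by the coordinate vector fields of some chart. A quasi-homogeneous manifold has an isotrivial VMRT-structure. Conversely, in Picard number 1, local homogeneity gives quasi-homogeneity by the extension theorem of \cite{HM01}. This is the motivation for the first of the following questions, which is Question 1.4 of Fu and Hwang \cite{FH}. The second is its global counterpart.

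\begin{question}\label{q}
(1) For which $Z$ is every $Z$-isotrivial VMRT-structure locally flat, or locally homogeneous?

(2) Which $Z$ occur as the type of an isotrivial VMRT-structure on a Fano manifold of Picard number 1?
\end{question}

Earlier answers concern special classes of $Z$. For (1), there are results on rational homogeneous varieties (\cite{Mok}, \cite{HL}, \cite{Liu}), on hypersurfaces (\cite{Hw10}, \cite{Hw13}), on three classes of complete intersections (\cite{FH}), and on structures coming from differential equations (\cite{FK}). For (2), the only nonsingular hypersurface that occurs is the quadric (\cite{Hw10}, \cite{Hw13}), and locally flat structures of complete intersection type are treated in \cite{Li}. The method of \cite{Hw10} and \cite{FH} requires control of $H^0(Z,T_Z\otimes\Omega_Z(1))$, which is difficult even for complete intersections.

We study both questions for non-uniruled $Z$ in an arbitrary embedding. The group $G\subset{\rm PGL}(V)$ of projective automorphisms of such a $Z$ is finite.

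\begin{condition}\label{cond}
$Z$ is not uniruled, and at least one of the following holds.
\begin{itemize}
\item[(a)] $Z/G$ is not uniruled.
\item[(b)] $H^0(Z,T_Z(1))=0$.
\item[(c)] $Z$ is a curve, and $Z\to Z/G$ is not a covering of $\BP^1$ with exactly three branch points.
\end{itemize}
\end{condition}

For example, (a) holds if $G$ is trivial. By Akizuki--Nakano vanishing, (b) holds if $K_Z(-1)$ is ample.

Call $Z$ {\em indecomposable} if it is birational neither to a product of two varieties of positive dimension nor to a symmetric power $\Sym^rR$ with $r\geq 2$. Our main global result is the following.

\begin{theorem}\label{t.Picard}
Let $X$ be a Fano manifold of Picard number 1 with a family $\sK$ of minimal rational curves whose VMRT-structure is $Z$-isotrivial, where $Z$ satisfies Condition \ref{cond}. Assume that $Z$ is indecomposable or that $\sK$ is projective (for example, a family of lines). Then $\CH_0(Z)_\Q=\Q$. In particular, $H^0(Z,\Omega_Z^q)=0$ for all $q>0$.
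\end{theorem}

No flatness or homogeneity is assumed here. The theorem says that holomorphic forms force the VMRT to vary in moduli.

\begin{corollary}\label{c.Picard}
Suppose that $Z$ satisfies Condition \ref{cond}, that $H^0(Z,K_Z)\neq0$, and that $H^0(Z,\Omega^q_Z)=0$ for $0<q<p$. Then no Fano manifold of Picard number 1 has a $Z$-isotrivial VMRT-structure.
\end{corollary}

The assumption on forms holds for curves of positive genus, regular surfaces with $p_g>0$, strict Calabi--Yau manifolds, and complete intersections of ample divisors with $p_g>0$ in rationally connected manifolds.

To state the local result, consider the subspaces $\Xi_V\subset\Xi^1_Z$ of $\Hom(\wedge^2V,V)$ given by
\begin{align*}
\Xi_V&=\{\sigma:\ \sigma(u,v)\in\C u+\C v\ \text{ for all } u,v\in V\},\\
\Xi^1_Z&=\{\sigma:\ \sigma(u,v)\in\C u+\C v\ \text{ for all } 0\neq u\in\widehat Z,\ v\in T_u\widehat Z\}.
\end{align*}
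One calls $Z$ {\em tangentially nondegenerate} if its tangent lines span $\wedge^2V$.

\begin{theorem}\label{t.flat}
Let $Z$ be indecomposable and satisfy Condition \ref{cond}.
\begin{itemize}
\item[(1)] If $\Xi^1_Z=\Xi_V$, then every $Z$-isotrivial VMRT-structure on a uniruled projective manifold is locally flat.
\item[(2)] If $Z$ is linearly normal and $H^0(Z,\Omega_Z(1))=0$, then the following are equivalent:
\begin{itemize}
\item[(i)] every $Z$-isotrivial VMRT-structure is locally flat;
\item[(ii)] every $Z$-isotrivial VMRT-structure is locally homogeneous;
\item[(iii)] $Z$ is tangentially nondegenerate.
\end{itemize}
\end{itemize}
\end{theorem}

Thus no information on $H^0(Z,T_Z\otimes\Omega_Z(1))$ is needed. We show in Section \ref{s.examples} that (2) fails if either indecomposability or the vanishing of $H^0(Z,\Omega_Z(1))$ is dropped. Both theorems rest on the following structure theorem.

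\begin{theorem}\label{t.decomp}
Let $X$ be a uniruled projective manifold with a $Z$-isotrivial VMRT-structure, where $Z$ satisfies Condition \ref{cond}. After replacing $X$ by a generically finite cover which is \'etale along the general minimal rational curve $C$, there are prime divisors $D_1,\dots,D_s\subset X$ with $r_i:=D_i\cdot C>0$, and dominant rational maps $g_i:D_i\dto R_i$ to projective manifolds of positive dimension, such that for general $x\in X$ the map
$$\sC_x\dto \Sym^{r_1}R_1\times\cdots\times\Sym^{r_s}R_s,\qquad [T_xC]\mapsto \big(g_i(C\cap D_i)\big)_i$$
is birational. No cover is needed if $X$ has Picard number 1.
\end{theorem}

The idea is as follows. After passing to the cover, each curve $C$ has a constant direction $z\in Z$ (Section \ref{s.stationary}). The curves of direction $z$ form a congruence, and the $D_i$ are swept out by the focal points of these congruences. We characterize $z$ as the unique solution of a system of local conditions, one at each focal point. The system remains uniquely solvable when the germs of $C$ at these points are replaced by unrelated general arcs (Section \ref{s.focal}). This makes the focal points independent of each other and produces the product structure. If $Z$ is indecomposable, there is a single focal point, and in Picard number 1 the curves must then have degree 1.

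For Theorem \ref{t.Picard} we combine this with the standard transport of cycles along chains of rational curves (\cite[IV.3.13]{Ko}). Chains are used in a related way by Jiang and Li \cite{JL}, who prove homogeneity in Picard number 1 when $\sK$ is projective and all its members are free.

Our results do not settle Question \ref{q} when Condition \ref{cond} fails. Also, Theorem \ref{t.Picard} does not exclude non-uniruled $Z$ with $\CH_0(Z)_\Q=\Q$, such as Enriques surfaces.

\section{Stationary families of minimal rational curves}\label{s.stationary}

\begin{notation}\label{n}
Let $\rho:\sU\to\sK$ be the universal $\BP^1$-bundle and $e:\sU\to X$ the evaluation map. Put $\sU_M=e^{-1}(M)$ for $M\subset X$. We regard a member $C$ of $\sK$ as a fiber of $\rho$ and write $c=e|_C$. We use the following facts.

For general $x$, the fiber $e^{-1}(x)$ is smooth and projective of dimension $p=-K_X\cdot C-2$. The tangent map $e^{-1}(x)\to\sC_x$ is finite and birational, and it pulls $\sO(-1)$ back to the relative tangent bundle $T_\rho$ (\cite{Ke}, \cite{HM04}). So in the $Z$-isotrivial case, $\sU_M\cong\sC|_M$ for a dense Zariski open $M\subset X$.

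For a general member $C$, the map $c$ is an immersion with normal bundle $N_c\cong\sO(1)^p\oplus\sO^{n-1-p}$, the map $e$ is smooth along $C$, and $T_{[C]}\sK=H^0(C,N_c)$ (\cite[II.3, IV.2.9]{Ko}). Hence
$$T_e|_C={\rm Ker}\big(H^0(C,N_c)\otimes\sO_C\to N_c\big)\cong\sO(-1)^p.$$

A subset of codimension $\geq2$ in $\sU$ does not dominate $\sK$. Thus a general $C$ meets a given reduced divisor of $\sU$ transversally, and only at general points of the components that dominate $\sK$. As $e$ is smooth along $C$, the curve $c$ likewise meets a given reduced divisor of $X$ transversally at general points.
\end{notation}

The next lemma will be used to recognize families of minimal rational curves.

\begin{lemma}\label{l.recognize}
Let $M$ be a dense Zariski open subset of a projective manifold $X$, and let $\sC'\subset\BP T(M)$ be a closed irreducible subvariety whose fibers are projectively equivalent to $Z$. Suppose that $\sC'$ parametrizes an algebraic family of pointed maps $\BP^1\to X$, birational onto their images and of anticanonical degree $p+2$, such that the curve attached to $\alpha\in\sC'$ has tangent direction $\alpha$ at the marked point. Then $\sC'$ is generically the VMRT-structure of a family of minimal rational curves.
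\end{lemma}

\begin{proof}
The curves through a general point are free. So they lie in a component $\sK$ whose universal family has dimension $n+p$. After shrinking $M$, we have an injective morphism $\sC'\to\sU_M$. Its image is closed because $\sC'$ is proper over $M$, and has dimension $n+p$. Hence it is all of $\sU_M$.
\end{proof}

\begin{definition}
A family $\sK$ with $Z$-isotrivial VMRT-structure is {\em stationary} if, over a dense Zariski open $M\subset X$, there is a trivialization $\BP T(M)\cong M\times\BP V$ which identifies $\sU_M\cong\sC|_M$ with $M\times Z$, such that the projection $\sU_M\to Z$ has the form $\Phi=\varphi\circ\rho$ for a rational map $\varphi:\sK\dto Z$. We call $\varphi([C])$ the {\em direction} of $C$.
\end{definition}

\begin{proposition}\label{p.stationary}
Let $\sC$ be a $Z$-isotrivial VMRT-structure on $X$, with $Z$ satisfying Condition \ref{cond}. Then there is a generically finite morphism $X'\to X$ from a projective manifold, \'etale over a general member of $\sK$, such that the lifted curves form a stationary family of minimal rational curves. If $X$ has Picard number 1, then $\sK$ itself is stationary.
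\end{proposition}

\begin{proof}
After shrinking $M$, the projective isomorphisms $\BP V\to\BP T_x(X)$ sending $Z$ to $\sC_x$ form an \'etale $G$-torsor over $M$. Let $M'$ be one of its connected components. Then $\sU_M\times_MM'=M'\times Z$, and we have a morphism $\Psi:\sU_M\to Z/G$. We claim that $\Psi$ is constant on a general member $C$.

In case (a) this is clear. In case (b), pull $T_\rho$ back to $M'\times Z$ and project it to $T_Z$. On each $\{x'\}\times Z$ this gives a homomorphism $\sO(-1)\to T_Z$, which must vanish.

In case (c) we may assume that $Z/G=\BP^1$, with branch points $b_1,\dots,b_k$ of orders $n_1,\dots,n_k\geq2$, where $k\geq4$. The map $\Psi$ is regular along $C$. Suppose that $\Psi|_C$ has degree $\delta>0$. Then the nonzero homomorphism
$$d\Psi:T_e|_C=\sO(-1)\to(\Psi|_C)^*T_{\BP^1}$$
has $2\delta+1$ zeros. Consider a point of $C$ over $b_j$, of multiplicity $\mu$, and the component $E$ of $\Psi^{-1}(b_j)$ through it. If $E$ dominates $X$, the point lies in $\sU_M$. Then $\mu=n_j$ and the homomorphism vanishes there to order $n_j-1\geq\mu/2$. Otherwise $E$ is locally pulled back from $X$, and the homomorphism vanishes to order at least $\mu$. Let $v$ be the sum of the multiplicities of all points of the second kind. We get
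$$2\delta+1\geq (k\delta+v)/2,$$
so $v\leq2$. The normalization of $C\times_{\BP^1}Z$ is therefore branched over at most two points of $C$, and its components are rational. They dominate $Z$, a contradiction. This proves the claim.

It follows that the projection to $Z$ is locally constant on the preimage of $C\cap\sU_M$ in $M'\times Z$. Its values have trivial stabilizers in $G$, because $C$ is general. So the Galois covering $M'\to M$ becomes trivial on $c^{-1}(M)$. Let $\bar X\to X$ be the normalization of $X$ in $M'$. Its branch locus $B$ is a divisor by purity, and a general $C$ misses $B$, since a transversal intersection would give nontrivial monodromy. Thus $B\cdot C=0$, and every member through a point outside $B$ is disjoint from $B$. Take for $X'$ a resolution of $\bar X$ which is an isomorphism over $X\setminus B$, and apply Lemma \ref{l.recognize} to the lifted curves. If $X$ has Picard number 1, then $B=\emptyset$ and $X'=X$, because Fano manifolds are simply connected.
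\end{proof}

\section{Focal points determine the direction}\label{s.focal}

In this section and the next, $\sK$ is stationary and $Z$ is not uniruled. The birational map
$$b=(e,\Phi):\sU\dto X\times Z$$
is an isomorphism over $M$ and is regular along a general member. Embed the quasi-projective variety $\sK$ in a projective space $\BP^\nu$, and put
$$f=\rho\circ b^{-1}:X\times Z\dto\BP^\nu .$$
So $f(x,z')$ is the curve through $x$ with direction $z'$. The map $f$ is given by sections $F_0,\dots,F_\nu$ of a line bundle $\sL$ with no common divisorial zeros. Their base ideal $\fb$ is trivial exactly where $f$ is regular, in particular on $M\times Z$.

Fix a general member $C$, with direction $z$. For $z'\in Z$ consider $(c,z'):C\to X\times Z$. The degree $a$ of $(c,z')^*\sL$ depends neither on $z'$ nor on $C$. Let $m_t(z')$ be the order at $t\in C$ of the pullback of $\fb$ by $(c,z')$. It is finite because $c(C)$ meets $M$. We have
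\begin{equation}\label{e.height}
\sum_{t\in C}m_t(z')=a-\deg\big(f\circ(c,z')\big)^*\sO(1).
\end{equation}
For $z'=z$ the map $f\circ(c,z)$ is constant, so the sum is $a$. The points $t_1,\dots,t_N$ at which $m_t(z)>0$ are called the {\em focal points} of $C$. Put $m_j=m_{t_j}(z)$.

\begin{lemma}\label{l.unique}
{\rm (i)} If $\sum_tm_t(z')\geq a$, then $z'=z$.

{\rm (ii)} Let $z_\epsilon:\Spec\C[\epsilon]\to Z$ be a tangent vector $v$ at $z$. If all the sections $(c,z_\epsilon)^*F_i$ vanish on $(\sum m_jt_j)\times\Spec\C[\epsilon]$, then $v=0$.
\end{lemma}

\begin{proof}
(i) By (\ref{e.height}), the member $f(c(t),z')\in\sK$ does not depend on $t\in c^{-1}(M)$. It passes through all these points $c(t)$, so it is $[C]$. Hence $z'=\varphi([C])=z$.

(ii) The line bundle $(c,z_\epsilon)^*\sL(-\sum m_jt_j)$ on $C\times\Spec\C[\epsilon]$ has degree zero, so it is trivial and its sections are constant along $C$. Hence the vector $df_{(c(t),z)}(0,v)\in T_{[C]}\sK$ does not depend on $t\in c^{-1}(M)$. As a section of $N_c$ it vanishes at each such $t$, because it comes from a deformation of $C$ through $c(t)$. So it is zero, and so is its image $v$ under $d\varphi$.
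\end{proof}

Let $k_t$ be the order at $t\in C$ of the determinant of
\begin{equation}\label{e.dPhi}
d\Phi:T_e|_C\cong\sO(-1)^p\longrightarrow T_zZ\otimes\sO_C .
\end{equation}
This determinant is the Jacobian of $b$ along $C$. If $k_t=0$, then the birational map $b$ is an open immersion near $t$, so $m_t(z)=0$. If $m_t(z)=0$, then near $t$ the immersion $(e,\rho)$ factors through $b$, so $k_t=0$. Writing $k_j=k_{t_j}$, we therefore have
\begin{equation}\label{e.sum}
k_j\geq1,\qquad k_1+\cdots+k_N=p .
\end{equation}

Each $t_j$ is a general point of a component $E_j$ of the ramification divisor of $b$. Since $E_j$ misses $\sU_M$ and $e$ is smooth at $t_j$, the closure $D_j$ of $e(E_j)$ is a prime divisor of $X$. Near $t_j$ we have $E_j=e^{-1}(D_j)$, and $y_j:=c(t_j)$ is a general point of $D_j$. Since $f\circ b=\rho$ is regular, the ideal $b^{-1}\fb\cdot\sO_\sU$ is invertible along $C$. By the generality of $C$,
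\begin{equation}\label{e.ideal}
b^{-1}\fb\cdot\sO_\sU=\sO_\sU(-m_jE_j)\quad\text{near }t_j .
\end{equation}
The list of pairs $(D_j,m_j)$ may have repetitions. Up to order, it does not depend on the general member $C$.

By a {\em jet} we mean a morphism from $\Spec\C[\tau]/(\tau^{a+1})$. Let $J_j$ be the variety of jets in $X$ centered at smooth points of $D_j$. It is a Zariski locally trivial bundle over the smooth locus of $D_j$, with fiber $\C^{an}$. Choosing a local parameter on $C$ at $t_j$, we obtain from $c$ a jet $\gamma_j\in J_j$. Define a closed subscheme
$$\sW_j=\{(\gamma',z')\in J_j\times Z:\ (\gamma',z')^*F_i\equiv0 \bmod\tau^{m_j}\text{ for all }i\}.$$

The following dimension count is modeled on the change of variables for jet spaces in \cite{DL}.

\begin{lemma}\label{l.dim}
There is an irreducible component $\sW_j'$ of $\sW_j$ through $(\gamma_j,z)$ of codimension at most $k_j$ in $J_j\times Z$.
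\end{lemma}

\begin{proof}
The jets in $\sU$ centered on $E_j$ near $t_j$ form a smooth variety of dimension $\dim J_j+(a+1)p$. Those on which $\Phi$ is constant form a subscheme $S$, locally defined by $ap$ equations. It contains the jet $\tilde\gamma_j$ of $C\subset\sU$ at $t_j$, so its dimension at $\tilde\gamma_j$ is at least $\dim J_j+p$. By (\ref{e.ideal}), composition with $b$ maps $S$ into $\sW_j$.

The Zariski tangent space at $\tilde\gamma_j$ to the fiber of this map lies in the kernel of (\ref{e.dPhi}) tensored with $\sO_{C,t_j}/(\tau^{a+1})$. By the Smith normal form, this kernel has dimension at most $k_j$. So the image of a component of $S$ through $\tilde\gamma_j$ has dimension at least $\dim J_j+p-k_j$.
\end{proof}

Put $J=J_1\times\cdots\times J_N$ and $\gamma=(\gamma_1,\dots,\gamma_N)$. Let $\sI\subset J\times Z$ be the scheme-theoretic intersection of the preimages of the $\sW_j$.

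\begin{proposition}\label{p.key}
The projection $\sI\to J$ is surjective, and it is an isomorphism over a Zariski neighborhood of $\gamma$. The resulting rational map $\zeta:J\dto Z$ satisfies $\zeta(\gamma)=z$. Its differential in the direction of the factor $J_j$ has rank at most $k_j$.
\end{proposition}

\begin{proof}
The projection is proper. By Lemma \ref{l.unique}, its fiber over $\gamma$ is the reduced point $z$. So it is a closed immersion over a neighborhood of $\gamma$. By Lemma \ref{l.dim} and (\ref{e.sum}), the intersection of the preimages of the $\sW'_j$ in the smooth variety $J\times Z$ has dimension at least $\dim J$ at $(\gamma,z)$. As $J$ is integral, the closed immersion is an isomorphism, and this intersection coincides with $\sI$ near $(\gamma,z)$. Surjectivity follows from properness.

Take $\gamma'\in J$ near $\gamma$, put $z'=\zeta(\gamma')$, and let $W_l\subset Z$ be the fiber of $\sW_l$ over $\gamma_l'$. Since $(\gamma_l',z')\in\sW'_l$, the space $T_{z'}W_l$ has codimension at most $k_l$ in $T_{z'}Z$. The intersection of all these spaces is zero. The image of the differential of $\zeta$ along $J_j$ lies in $\bigcap_{l\neq j}T_{z'}W_l$. It therefore meets $T_{z'}W_j$ trivially and has dimension at most $k_j$.
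\end{proof}

\begin{lemma}\label{l.exhaust}
Every point $t\in c^{-1}(D_j)$ is a focal point $t_l$, with $D_l=D_j$ and $m_l=m_j$. Hence $D_j$ occurs exactly $D_j\cdot C$ times in the list $D_1,\dots,D_N$, and $\zeta$ is invariant under permutations of factors with the same divisor.
\end{lemma}

\begin{proof}
The jet of $c$ at $t$ belongs to $J_j$. If $t$ is not focal, put this jet in place of $\gamma_j$. If $t=t_l$, then $D_l=D_j$ since $y_l$ is general in $D_l$, and we exchange $\gamma_j$ and $\gamma_l$. In both cases we obtain a point of $J$ consisting of jets of $c$ at $N$ distinct points. By Proposition \ref{p.key}, the fiber of $\sI$ over it contains a point $z'$. Then $\sum_{t'}m_{t'}(z')\geq m_1+\cdots+m_N=a$, so $z'=z$ by Lemma \ref{l.unique}. Thus $m_t(z)\geq m_j>0$. So $t$ is a focal point $t_l$ and $m_l\geq m_j$. Equality follows by symmetry.
\end{proof}

\begin{corollary}\label{c.key}
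There is a dominant rational map $\bar\zeta:D_1\times\cdots\times D_N\dto Z$, invariant under permutations of equal factors, with the following properties. Its differential along $D_j$ has rank at most $k_j$. For a general member $C$, it is regular at $(y_1,\dots,y_N)$, and its value there is the direction of $C$.
\end{corollary}

\begin{proof}
The map $\zeta$ does not depend on $C$, and it is dominant because $\varphi$ is. The fibers of $J\to\prod D_j$ are affine spaces. Since $Z$ is not uniruled, $\zeta$ is constant on the general fiber, so it descends to a rational map $\bar\zeta$. Composing $\zeta$ with a local section through $\gamma$ shows that $\bar\zeta$ is regular at $(y_1,\dots,y_N)$, with value $z$.
\end{proof}

\section{Proof of Theorem \ref{t.decomp}}

By Proposition \ref{p.stationary} we may assume that $\sK$ is stationary. Number the focal points so that $D_1,\dots,D_s$ are the distinct divisors in the list. By Lemma \ref{l.exhaust}, $N=r_1+\cdots+r_s$. Choose smooth projective models $\widetilde D_j$, the same for equal divisors, and regard $\bar\zeta$ as a map on $Y=\prod_{j=1}^N\widetilde D_j$.

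Let $\widetilde Y$ be the normalization of the graph of $\bar\zeta$. Through a general point of each component of the exceptional locus of $\widetilde Y\to Y$ there is a rational curve contracted in $Y$ (\cite[Proposition 1.43]{De}). Such a curve is not contracted in $Z$. As $Z$ is not uniruled, the exceptional locus does not dominate $Z$. So $\bar\zeta$ restricts to a smooth proper morphism $Y^\circ\to Z^\circ$ between dense open subsets.

Let $\partial_j$ be the differential of $\bar\zeta$ along $\widetilde D_j$. On $Y^\circ$ the images of the $\partial_j$ span the tangent space of $Z$. By Corollary \ref{c.key} and (\ref{e.sum}), each $\partial_j$ has constant rank $k_j$ on $Y^\circ$, and
\begin{equation}\label{e.kernel}
{\rm Ker}\,d\bar\zeta={\rm Ker}\,\partial_1\oplus\cdots\oplus{\rm Ker}\,\partial_N .
\end{equation}

We claim that ${\rm Ker}\,\partial_j$ depends only on the $j$-th coordinate. Take $j=1$ and write a point of $Y^\circ$ as $(w_1,w)$, with $w\in\prod_{l>1}\widetilde D_l$. Let $B$ be the connected component through $w_1$ of
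$$\{w_1'\in\widetilde D_1:\ (w_1',w)\in Y^\circ,\ \bar\zeta(w_1',w)=\bar\zeta(w_1,w)\}.$$
It is a compact submanifold of codimension $k_1$. For $w'$ close to $w$, the set $B\times\{w'\}$ lies in $Y^\circ$ and is mapped into a coordinate ball of $Z$, hence to a point. So ${\rm Ker}\,\partial_1$ at $(w_1,w')$ equals $T_{w_1}B$. This proves the claim.

Fix general values of all coordinates but the $j$-th. Let $g_j:D_j\dto R_j$ be the map with irreducible general fibers in the Stein factorization of the resulting map $D_j\dto Z$, with $R_j$ taken smooth and projective. Then $\dim R_j=k_j\geq 1$, and ${\rm Ker}\,dg_j={\rm Ker}\,\partial_j$ generically, by the claim. By symmetry we may take the same $g_j$ for equal divisors. By (\ref{e.kernel}), the map $\bar\zeta$ factors through $\prod_jg_j$. By symmetry again, it induces a dominant rational map
$$\theta:P=\Sym^{r_1}R_1\times\cdots\times\Sym^{r_s}R_s\dto Z,$$
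where $\dim P=p$.

Let $\Gamma\subset P\times Z$ be the closure of the graph of $\theta$, and put $\lambda(C)=(g_i(C\cap D_i))_i\in P$. For a general member $C$, both $\bar\zeta$ and $\prod g_j$ are regular at $(y_1,\dots,y_N)$, so $(\lambda(C),\varphi([C]))\in\Gamma$. Restricting to the members through a general point $x$, we get a rational section of $\Gamma\to Z$. Since $\Gamma$ is irreducible of dimension $p$, the map $\theta$ is birational, and its inverse is $\lambda$ on $\sC_x=Z$. This proves Theorem \ref{t.decomp}. \qed

\begin{remark}\label{r.one}
If $Z$ is indecomposable, it follows that $N=1$. So $C$ has a single focal point, and $D_1\cdot C=1$.
\end{remark}

\section{Proof of Theorem \ref{t.Picard}}

The family $\sK$ is stationary by Proposition \ref{p.stationary}. If $Z$ is indecomposable, then the ample divisor $D_1$ has degree 1 on the members of $\sK$, by Remark \ref{r.one}. They cannot degenerate to reducible or multiple cycles. So $\sK$ is projective under either assumption of the theorem.

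\begin{lemma}\label{l.CH1}
All members of $\sK$ have the same class in $\CH_1(X)_\Q$.
\end{lemma}

\begin{proof}
Fix $z\in Z$ and let $\sK^z\subset\sK$ be the closure of $f(M\times\{z\})$. It is a projective variety dominated by the rationally connected manifold $X$. So any two of its members are rationally equivalent. These members cover $X$, which has Picard number 1. Hence there is an $\ell$ such that two general points of $X$ are joined by a chain of $\ell$ members of $\sK^z$ (\cite[IV.4.14]{Ko}). The variety of such chains, with two marked points on each link, is projective. It therefore surjects onto $X\times X$.

Let $B\subset X$ be an irreducible curve and $x_0\in X$ a point. Choose a smooth projective curve $B'$ with a morphism to the variety of chains whose image in $X\times X$ is $B\times\{x_0\}$. Each link gives a $\BP^1$-bundle over $B'$ with two sections, and their difference is linearly equivalent to an integral combination of fibers. Push these relations forward to $X$ and add them. We find that a positive multiple of $B$ is rationally equivalent to a combination of members of $\sK^z$. Thus $\CH_1(X)_\Q$ is one-dimensional, and curves of the same degree have the same class.
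\end{proof}

Choose a resolution $\widetilde D_i\to D_i$ on which $g_i$ is a morphism, and let $\iota:\widetilde D_i\to X$ be the induced map. The homomorphism
$$(g_i)_*\iota^*:\CH_1(X)_\Q\to\CH_0(R_i)_\Q$$
sends a general member $C$ to the zero-cycle $g_i(C\cap D_i)$. By Theorem \ref{t.decomp}, this cycle is a general point of $\Sym^{r_i}R_i$. By Lemma \ref{l.CH1}, its class is constant. Moving one of its $r_i$ points, we see that all points of a dense open subset of $R_i$ have the same class. Hence $\CH_0(R_i)_\Q=\Q$. The same then holds for $\prod_iR_i^{r_i}$, and for $Z$, which is dominated by this product. The vanishing of holomorphic forms follows from the Mumford--Roitman theorem (see \cite{BS}). \qed

\begin{proof}[Proof of Corollary \ref{c.Picard}]
By Theorem \ref{t.Picard} it suffices to show that $Z$ is indecomposable. Suppose that $Z$ is birational to $\prod\Sym^{r_i}R_i$, with $\sum r_i\geq2$ and $R_i$ projective manifolds of positive dimension. A nonzero $p$-form on $Z$ pulls back to $\prod R_i^{r_i}$, so $R_1$ has a nonzero form of top degree. The sum of its pullbacks to $R_1^{r_1}$ is invariant under permutations. It gives a nonzero holomorphic form on $Z$ of degree $\dim R_1<p$, a contradiction.
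\end{proof}

\begin{remark}
Smoothness of $X$ along the general curves would not be enough. Let $Z=\{h=0\}$ be a smooth hypersurface of degree $d\geq3$. The hypersurface $x_0y=h(x_1,\dots,x_n)$ in $\BP(1^{n+1},d-1)$ has Picard number 1 and a single singular point. The closures of the affine lines in the chart $x_0=1$ with direction in $Z$ avoid that point, and they define a flat $Z$-isotrivial structure. Here the focal divisor $\{x_0=0\}$ is not Cartier.
\end{remark}

\section{Proof of Theorem \ref{t.flat}}

An {\em adapted frame} on a Euclidean open subset $O\subset X$ is a linear map $u\mapsto\xi_u$ from $V$ to vector fields on $O$ which induces at each $x\in O$ an isomorphism $V\to T_x(X)$ sending $Z$ to $\sC_x$. Its {\em structure function} $\sigma:O\to\Hom(\wedge^2V,V)$ is defined by
$$[\xi_u,\xi_v](x)=\xi_{\sigma_x(u,v)}(x).$$
We use the following consequence of Theorem 3.4 and Proposition 4.5 of \cite{Hw10} (see also \cite[Section 2]{FH}). Note that $n\geq3$ when $Z$ is not uniruled.

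\begin{proposition}\label{p.Hwang}
Let $n\geq3$. A $Z$-isotrivial VMRT-structure is locally flat if and only if it has an adapted frame whose structure function takes values in $\Xi_V$.
\end{proposition}

Part (1) of Theorem \ref{t.flat} follows from this and the next proposition.

\begin{proposition}\label{p.Xi1}
If $Z$ is indecomposable and satisfies Condition \ref{cond}, then every $Z$-isotrivial VMRT-structure has an adapted frame whose structure function takes values in $\Xi^1_Z$.
\end{proposition}

\begin{proof}
The statement is local, so we may assume that $\sK$ is stationary. By Remark \ref{r.one}, a general member $C$ has a single focal point $t_1$. By Corollary \ref{c.key}, $\Phi=\bar\zeta\circ e$ on $E_1$ near $t_1$. So (\ref{e.dPhi}) vanishes at $t_1$. Comparing degrees, it induces an isomorphism
\begin{equation}\label{e.iso}
T_e|_C\cong T_zZ\otimes\sO_C(-t_1).
\end{equation}

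Lift the trivialization of $\BP T(M)$ to an adapted frame $\xi$ on a small open set $O\subset M$ meeting $c(C)$. Let $u$ be a local section of $\widehat Z\setminus\{0\}\to Z$ near $z$, let $w$ be a local vector field on $Z$, and put $v=w(u)$. On $\sU_O=O\times Z$ we have local vector fields $w$, $\xi_u$ and $\xi_v$. The field $\xi_u$ spans $T_\rho$, and $[w,\xi_u]=\xi_v$.

For a vector field $\eta$ on $\sU$, the restriction of $d\rho(\eta)$ to $C$ is a function with values in $T_{[C]}\sK$. As $\xi_u$ is tangent to the fibers of $\rho$, we have $d\rho([\xi_u,\eta])=\xi_u(d\rho(\eta))$. By (\ref{e.iso}), $w|_C$ extends to a section of $T_e|_C$ with a simple pole at $t_1$ and no other pole. If $\tau$ is an affine coordinate on $C\setminus\{t_1\}$, then
$$d\rho(w)=P_0+\tau P_1\quad\text{with }P_0,P_1\in T_{[C]}\sK.$$
Differentiating twice gives
$$d\rho(\xi_v)=-\xi_u(\tau)P_1,\qquad d\rho([\xi_u,\xi_v])=-\xi_u(\xi_u(\tau))P_1.$$
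Since $\xi_u(\tau)\neq0$, the bracket $[\xi_u,\xi_v]$ is a multiple of $\xi_v$ modulo $T_\rho$. Thus $\sigma_x(u,v)\in\C u+\C v$ for general $(x,[u])$ and all $v\in T_u\widehat Z$. By continuity, $\sigma_x\in\Xi^1_Z$ for all $x\in O$.
\end{proof}

We turn to part (2). The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Proposition \ref{p.degenerate} below. For (iii)$\Rightarrow$(i), it suffices to check that $\Xi^1_Z=\Xi_V$, which we do with the filtration of \cite[Section 3]{FH}.

Let $\sigma\in\Xi^1_Z$. Every nonzero vector of $T_u\widehat Z/\C u$ is an eigenvector of $\sigma(u,\cdot)$, so this endomorphism is a scalar $l(u)$. By linear normality, $l\in H^0(Z,\sO(1))=V^\vee$. Subtracting the element $l(u)v-l(v)u$ of $\Xi_V$, we may assume that $l=0$. Then $\sigma(u,v)=\eta(v)u$ for $v\in T_u\widehat Z$, where $\eta\in H^0(Z,\Omega_Z(1))=0$. So $\sigma$ vanishes on all tangent lines, and $\sigma=0$ by (iii). \qed

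\section{Negative examples to Question \ref{q}(1)}\label{s.examples}

In this section $G$ is finite. Then two adapted frames on a connected open set differ by a constant linear map and a nowhere vanishing function $h$. Multiplying a frame by $h$ replaces $\sigma$ by $h\sigma$ modulo $\Xi_V$. So local flatness can be tested on any adapted frame. Moreover, the flow of a vector field preserving $\sC$ preserves the class of $\sigma_x$ in $\Hom(\wedge^2V,V)/\Xi_V$ up to a scalar.

The next construction is a quotient by dilations of a left-invariant cone structure on a Heisenberg-type group. Such invariant structures were studied by Hwang \cite{HwM}, and the passage to the quotient is analogous to the reduction in \cite{CS}.

\begin{proposition}\label{p.degenerate}
If $G$ is finite and $Z$ is tangentially degenerate, then some projective manifold has a $Z$-isotrivial VMRT-structure which is not locally homogeneous.
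\end{proposition}

\begin{proof}
Let $0\neq\omega\in\wedge^2V^\vee$ vanish on the tangent lines of $Z$. We first show that a general $x\in V$ has two properties:
\begin{itemize}
\item[($\alpha$)] $x\notin T_u\widehat Z$ for all $0\neq u\in\widehat Z$;
\item[($\beta$)] $x\neq u'-u''$ for all $u',u''\in\widehat Z$ with $\omega(u',u'')=-1$.
\end{itemize}
For a local parametrization $u$ of $\widehat Z$, differentiating $\omega(u,u_i)=0$ gives $\omega(u_j,u_i)+\omega(u,u_{ij})=0$. One term is skew in $i,j$ and the other is symmetric, so both vanish. If the tangent spaces had dense union, the vectors $u_i,u_{ij}$ would span $V$ at a general $u$, and $\omega$ would be zero. This gives ($\alpha$). The kernel of the differential of $(u',u'')\mapsto u'-u''$ consists of the pairs $(w,w)$ with $w\in T_{u'}\widehat Z\cap T_{u''}\widehat Z$. It is tangent to the smooth hypersurface $\omega(u',u'')=-1$. So the map has rank at most $n-1$ on this hypersurface, which gives ($\beta$).

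Let $Y=\BP(1^n,2)$, with coordinates $(x,y)\in V\oplus\C$, and embed $Z$ in $\{y=0\}=\BP V$. Its normal bundle in $Y$ is $N_{Z/\BP V}\oplus\sO(2)$. Let $\sH$ be the subbundle of corank one given by the graph of
$$N_{Z/\BP V}\to\sO(2),\qquad (u\mapsto x)\mapsto(u^{\otimes2}\mapsto\omega(x,u)).$$
Let $X$ be obtained from $Y$ by blowing up $Z$, then blowing up $\BP\sH$ in the exceptional divisor, and resolving the vertex. For general $x$ and all $[u]\in Z$, consider the curve
$$\tau\mapsto\big(x+\tau u,\ 1+\tau\,\omega(x,u)\big).$$
By ($\alpha$) and ($\beta$), it avoids the vertex and meets $Z$ only at $\tau=\infty$. There its normal direction is nonzero and lies in $\sH$. Its anticanonical degree in $X$ is thus $(n+2)-(n-1-p)-1=p+2$. In the \'etale chart $y=1$, its tangent vector at $x$ is
$$\xi_u(x)=u-\tfrac12\,\omega(x,u)\,x .$$
The map $u\mapsto\xi_u(x)$ is a linear isomorphism fixing $x$. By Lemma \ref{l.recognize} we get a $Z$-isotrivial VMRT-structure with adapted frame $\xi$. A direct computation gives
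$$\sigma_x(u,v)=-\omega(u,v)\,x+\tfrac12\,\omega(x,u)\,v-\tfrac12\,\omega(x,v)\,u .$$
So $\sigma_x\equiv-\omega\otimes x$ modulo $\Xi_V$. The map $x\mapsto\omega\otimes x$ is injective modulo $\Xi_V$, since $n\geq3$. Hence a vector field preserving $\sC$ must be tangent to the lines $\C x$, and the structure is not locally homogeneous.
\end{proof}

In the last two examples, $W$ is a vector space of dimension 4. In both, $K_Z(-1)$ is ample, so Condition \ref{cond} holds. They are suggested by the invariant structures on groups with homogeneous VMRT in \cite{HL}.

\begin{example}[Indecomposability is needed]
Let $Z_1\subset\BP W$ and $Z_2\subset\BP W^\vee$ be smooth surfaces of degree 7, and let $Z=Z_1\times Z_2\subset\BP\,\mathfrak{gl}(W)$ be their Segre product. By \cite[Theorem 3.2]{FH}, each $Z_i$ is tangentially nondegenerate and $H^0(\Omega_{Z_i}(1))=0$. By the K\"unneth formula, $Z$ is linearly normal and $H^0(\Omega_Z(1))=0$. As the $Z_i$ lie on no quadric, the tangent lines of $Z$ span both summands of
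$$\wedge^2(W\otimes W^\vee)=(\wedge^2W\otimes\Sym^2W^\vee)\oplus(\Sym^2W\otimes\wedge^2W^\vee).$$

Embed ${\rm GL}(W)$ in ${\rm Gr}(4,W\oplus W)$ by taking graphs. Let $\Sigma_1$ be the set of $\Lambda$ such that $\Lambda\cap(W\oplus0)$ is a point of $Z_1$. Let $\Sigma_2$ be the set of $\Lambda$ such that $\Lambda^\perp\cap(W^\vee\oplus0)$ is a point of $Z_2$. Each is smooth of codimension 2 and lies in a hyperplane section disjoint from ${\rm GL}(W)$. For $[w]\in Z_1$ and $[\alpha]\in Z_2$, the curve $g(1+\tau\,w\otimes\alpha)$ is a line. It meets $\Sigma_1$ at $\tau=-1/\alpha(w)$ and $\Sigma_2$ at $\tau=\infty$.

When these points coincide, a common conormal vector of $\Sigma_1$ and $\Sigma_2$ in $\Lambda\otimes\Lambda^\perp$ is a multiple of $(w,0)\otimes(\alpha,0)$. It can be nonzero only if $([w],[\alpha])$ lies in the conormal varieties of both $Z_1$ and $Z_2$. These are surfaces in a five-dimensional flag variety, so they are disjoint after a general projective translation of $Z_2$. Thus the $\Sigma_i$ are closed, smooth and transversal in an open set containing all our lines. Blow them up there and take a smooth projective compactification. The lines acquire anticanonical degree $8-1-1=\dim Z+2$. By Lemma \ref{l.recognize}, we obtain a $Z$-isotrivial VMRT-structure for which the left-invariant frame is adapted. It is not locally flat, because the bracket of $\mathfrak{gl}(W)$ is not in $\Xi_V$.
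\end{example}

\begin{example}[The vanishing of $H^0(\Omega_Z(1))$ is needed]
Let $\omega$ be a symplectic form on $W$, and let $Z\subset\BP\Sym^2W=\BP\,\mathfrak{sp}(W)$ be the second Veronese image of $Z_1$. It is linearly normal. It is indecomposable, being a regular surface with $p_g>0$. It is tangentially nondegenerate, because the irreducible module $\wedge^2\Sym^2W^\vee$ injects into $H^0(\Omega_{\BP W}(4))$, which injects into $H^0(\Omega_{Z_1}(4))$.

Embed ${\rm Sp}(W)$ in the Lagrangian Grassmannian of $(W\oplus W,\omega\oplus-\omega)$, which has index 5. For $[w]\in Z_1$, the line $g(1+\tau\,\omega(w,\cdot)w)$ meets the boundary hyperplane section once, at a smooth point $\Lambda$ with $\Lambda\cap(W\oplus0)=\C w$. The map $\Lambda\mapsto\Lambda\cap(W\oplus0)$ from an open subset of the boundary to $\BP W$ is equivariant, hence smooth. Blowing up the preimage of $Z_1$ and compactifying as before, we lower the degree of the lines to $4=\dim Z+2$. The resulting $Z$-isotrivial VMRT-structure is not locally flat, because the bracket of $\mathfrak{sp}(W)$ is not in $\Xi_V$.
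\end{example}

\end{document}
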